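\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\title{\textbf{Long-time behavior of reducible stochastic linear reaction networks: a short proof by branching}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu, Kang and Jia [arXiv:2610.11443] recently classified the long-time behavior of stochastic linear reaction networks in the $L^1$-Wasserstein and total variation distances, with no irreducibility assumption. Here we give a short, self-contained proof of the whole classification, including the optimal rates. After one catalyst is added, the network is a branching process, and the stable regime becomes a special case of the regular critical regime. The regularity condition reduces to one linear equation in the initial state. When it holds, the backward equation for the family of a persistent molecule is the linear mean equation up to an exponentially small error, and this gives convergence at the spectral rate. The irregular and divergent regimes follow from martingale convergence, a second-moment bound and Farkas' lemma.
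\end{abstract}

\section{Introduction}
A stochastic reaction network describes molecule counts by a continuous-time Markov chain \cite{AK}. The network is linear if no reaction has more than one reactant molecule. This class contains the standard models of gene expression, as well as the monomolecular systems, whose distributions are known explicitly \cite{GLO,JH}.

Exponential ergodicity of linear networks has been obtained from Lyapunov functions under irreducibility \cite{GBK} or endotacticity \cite{Xu}. Wu, Kang and Jia \cite{WKJ} dropped such hypotheses and determined the behavior in every spectral regime. They also found the regularity condition that separates exponential from slow convergence in the critical regime. Their proof treats the stable and critical regimes separately. It uses exponential moment bounds, weighted hitting-time estimates, an adapted basis of null vectors, a common-reaction coupling, and a maximal coupling of labelled particles completed by marked bridges. Several steps are deferred to four supplementary sections. We know of no other proof.

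Linear networks are also multitype branching processes with immigration, for which there is a classical theory \cite{Harris,Sev,AN,NKaplan}. The closest results on that side concern the subcritical case. Sz\H{u}cs \cite{Szucs} proved uniqueness of the closed class and geometric ergodicity for reducible Galton--Watson processes with immigration. Friesen \cite{Friesen}, Li \cite{Li}, and Chen and Li \cite{CL} obtained Wasserstein estimates for continuous-state and mixed-state branching processes. We take from this line of work the idea of bounding the distance one ancestor at a time.

In the present paper, we prove the classification of \cite{WKJ} from the branching property, with none of the constructions listed above. The main step consists of three short lemmas. A quadratic identity shows that, under regularity, a persistent molecule has at most one product whose mean family size does not tend to zero. This makes the backward equation almost linear, so that variation of constants gives the limit and the rate together. A one-step recursion then handles the species that die out.

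Several ingredients are borrowed. Replacing immigration by an immortal type and bounding survival by second moments are standard devices. The splitting of the persistent species into source and downstream species is from \cite{WKJ}, and the source species form the final classes of Sevastyanov \cite{Sev}. The use of a martingale to rule out Wasserstein convergence is also from \cite{WKJ}. The test function in Section~\ref{sec:div} is in the spirit of Kaplan's non-ergodicity criterion \cite{MKaplan}. We have not consulted the supplement of \cite{WKJ}, and some routine steps may overlap with it.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the classification. Sections~\ref{sec:reg}--\ref{sec:div} contain the proofs, and Section~\ref{sec:concl} concludes.

\section{Model}\label{sec:model}
We write $\N=\{0,1,\dots\}$, $|v|$ for the $\ell^1$-norm, $e_i$ for the unit vectors and $\one_J$ for the indicator vector of $J$. Vector inequalities are componentwise. Positive constants $C,c$ may change from line to line and never depend on time.

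\subsection{Linear reaction networks}
A linear network on the species $S_1,\dots,S_N$ has finitely many reactions
\[
R_{0j}:\ \varnothing\to\textstyle\sum_l\nu_{0j}^lS_l,\qquad
R_{ij}:\ S_i\to\sum_l\nu_{ij}^lS_l\quad(1\le i\le N),
\]
with rate constants $k_{ij}>0$ and reaction vectors $w_{0j}=\nu_{0j}$ and $w_{ij}=\nu_{ij}-e_i$. Its rate equation is $\dot z=Az+b$, where $Ae_i=\sum_jk_{ij}w_{ij}$ and $b=\sum_jk_{0j}w_{0j}$. Let $\lambda_{\max}$ be the largest real part of an eigenvalue of $A$, and let
\[
\gamma=\inf\{|\operatorname{Re}\lambda|:\lambda\text{ a nonzero eigenvalue of }A\},\qquad\inf\varnothing=\infty.
\]
This is $\lambda_{\rm gap}$ in \cite{WKJ}, and it equals $-\lambda_{\max}$ when $\lambda_{\max}<0$. We call the network \emph{convergent} if either $\lambda_{\max}<0$ (the \emph{stable} case), or $\lambda_{\max}=0$ (the \emph{critical} case) and
\begin{itemize}
\item[(C1)] zero is a semisimple eigenvalue of $A$;
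\item[(C2)] $b$ is orthogonal to $\ker A^\T$.
\end{itemize}
Otherwise we call it \emph{divergent}.

\subsection{Stochastic dynamics of linear reaction networks}
In state $n$, reaction $R_{0j}$ fires at rate $k_{0j}$ and reaction $R_{ij}$, $i\ge1$, at rate $k_{ij}n_i$. We remove the distinction by adding a species $S_0$, present in one copy, to both sides of every $R_{0j}$. From now on vectors are indexed by $0,\dots,N$ and $\nu_{0j}$ includes this catalyst. Thus $w_{ij}=\nu_{ij}-e_i$ for all $i\ge0$, and the chain $X_t$ on $\N^{N+1}$ has generator
\[
Qf(n)=\sum_{i,j}k_{ij}n_i\,[f(n+w_{ij})-f(n)].
\]
On $E=\{n:n_0=1\}$, which we identify with $\N^N$, this is the original chain, and $e_0$ is its empty state. A state $n\in E$ is \emph{interior} if all $n_i>0$; the other states form $\partial E$. We write $P_t(x,\cdot)$ for the law of $X_t$ started at $x\in\N^{N+1}$, and $\mu_t^i=P_t(e_i,\cdot)$ for the law of the family of one $S_i$ molecule.

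For laws with finite mean, the $L^1$-Wasserstein distance is
\[
W_1(\mu,\mu')=\sup\{|\mu(f)-\mu'(f)|:\ f\text{ is $1$-Lipschitz for }|\cdot|,\ f(0)=0\}.
\]
It is a complete metric on these laws \cite[Chapter 6]{Villani}. It is clear from the formula that $W_1$ is jointly convex, that it dominates $\|\mu-\mu'\|_\TV=\sup_B|\mu(B)-\mu'(B)|$, and that
\begin{equation}\label{eq:conv}
W_1(\mu*\eta,\mu'*\eta')\le W_1(\mu,\mu')+W_1(\eta,\eta').
\end{equation}

\subsection{Long-time behavior of the deterministic dynamics}
The rate equation of the enlarged network is $\dot z=Gz$, where
\[
G=\begin{pmatrix}0&0\\ b&A\end{pmatrix},\qquad Ge_i=\sum_jk_{ij}w_{ij}.
\]
The off-diagonal entries of $G$ are non-negative, so $e^{tG}\ge0$. By the Perron--Frobenius theorem \cite{BP}, any matrix with non-negative off-diagonal entries has a real eigenvalue that strictly exceeds the real part of every other eigenvalue. This eigenvalue has a non-negative left eigenvector, which is positive if the matrix is irreducible.

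\begin{proposition}\label{prop:det}
If the network is divergent, then $e^{tG}$ is unbounded on $t\ge0$. If it is convergent, then $\gamma>0$ and there is a matrix $\Pi\ge0$ such that
\begin{equation}\label{eq:Pi}
\|e^{tG}-\Pi\|\le Ce^{-\beta t}\qquad\text{for every }\beta<\gamma,\text{ with }C=C(\beta).
\end{equation}
Moreover, $\Pi^2=\Pi$, $G\Pi=\Pi G=0$, and the rows of $\Pi$ span $\ker G^\T=\R\times\ker A^\T$.
\end{proposition}

\begin{proof}
The eigenvalues of $G$ are those of $A$ and one additional zero. This settles the case $\lambda_{\max}>0$. If $\lambda_{\max}\le0$, all nonzero eigenvalues have negative real part. Since $\ker G^\T=\R\times(\ker A^\T\cap b^\perp)$, comparing multiplicities shows that zero is semisimple for $G$ exactly when the network is convergent. The claims now follow from the Jordan form.
\end{proof}

Call a set $J$ of species \emph{hereditary} if $\supp\nu_{ij}\subseteq J$ for all $i\in J$ and all $j$. The states supported in such a set form a closed set for the chain. For $i\in J$, the vector $e^{tG}e_i$ is supported in $J$, and so is its limit $\Pi e_i$. We shall use two sources of hereditary sets:
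\begin{equation}\label{eq:her}
\supp z\ \text{ for }z\ge0,\ Gz=0;\qquad\quad\{i:\alpha_i=0\}\ \text{ for }\alpha\ge0,\ G^\T\alpha=0.
\end{equation}
Indeed, if $z_l=0$, then $0=\sum_iG_{li}z_i$ is a sum of non-negative terms, so $G_{li}=0$ for all $i\in\supp z$. The second case is symmetric.

\section{Long-time behavior of the stochastic dynamics}\label{sec:main}
Theorems~\ref{thm:nonexp}--\ref{thm:div} below make up the classification of \cite{WKJ}.

\subsection{Non-explosivity}
\begin{theorem}\label{thm:nonexp}
The chain is non-explosive from every initial state.
\end{theorem}

\begin{proof}
The jumps are bounded and the total rate in state $n$ is at most $C|n|$. After $k$ jumps from $x$, the rate is therefore at most $C(|x|+k)$. So the number of jumps in $[0,t]$ is dominated by a linear pure birth process, which has finite moments of all orders.
\end{proof}

The same domination justifies Kolmogorov's equations $\frac{d}{dt}P_tf=P_tQf=QP_tf$ for $f$ of polynomial growth. In particular, $\E_xX_t=e^{tG}x$. Non-explosivity also makes the two usual definitions of a stationary distribution, $\pi Q=0$ and $\pi P_t=\pi$, equivalent. Finally, the rates are linear in $n$, so the sum of independent copies started at $x$ and $y$ is a copy started at $x+y$. This is the \emph{branching property}, and it gives
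\begin{equation}\label{eq:branch}
P_t(x,\cdot)=(\mu_t^0)^{*x_0}*\cdots*(\mu_t^N)^{*x_N}.
\end{equation}

\subsection{Long-time behavior in the stable case}
In a convergent network, the deterministic trajectory from $x\in E$ tends to $\Pi x$. The \emph{persistent species}, now including $S_0$, and the corresponding set of states are
\[
I_+(x)=\supp\Pi x,\qquad \B=\B(x)=\{n\in E:\supp n\subseteq I_+(x)\}.
\]
Let $\tau_\B$ be the hitting time of $\B$. In the stable case $\ker G^\T=\R e_0$, so $\Pi e_i=0$ for $i\ge1$ and $\B$ does not depend on $x$.

\begin{theorem}\label{thm:stable}
Let $\lambda_{\max}<0$. Then $\B$ is the only closed irreducible class in $E$, and it is positive recurrent. Let $\pi$ be its stationary distribution. For all $x\in E$ and $0<\beta<-\lambda_{\max}$, we have $\E_xe^{\beta\tau_\B}<\infty$ and
\[
\|P_t(x,\cdot)-\pi\|_\TV\le W_1(P_t(x,\cdot),\pi)\le C(x,\beta)e^{-\beta t},\qquad t\ge0.
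\]
For some $x\in E$, both distances are at least $ce^{\lambda_{\max}t}$ for all $t\ge0$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:sharp}, where this is deduced from Theorems~\ref{thm:reg} and~\ref{thm:sharp}.
\end{proof}

\subsection{Long-time behavior in the critical case}
Throughout this subsection the network is convergent; the stable case is allowed.

\begin{definition}\label{def:reg}
A state $x\in E$ is \emph{regular} if $\Pi w_{ij}=0$ for all $i\in I_+(x)$ and all $j$.
\end{definition}

This is the regularity condition of \cite{WKJ}, namely that every vector of $\ker A^\T$ restricts to a conservation law of the network restricted to the persistent species. Indeed, $I_+(x)$ is hereditary by \eqref{eq:her}, so the reaction vectors of the restricted network are the $w_{ij}$ with $i\in I_+(x)$. By Proposition~\ref{prop:det}, $\Pi w_{ij}=0$ means that $w_{ij}$ is orthogonal to $\ker A^\T$. Likewise, the sets
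\[
\B_\zeta=\{n\in\B:\Pi n=\zeta\}
\]
are the level sets in $\B$ of a basis of $\ker A^\T$, which are called $\B_c$ in \cite{WKJ}.

Regularity can be read off from a single vector. Put
\[
q_i=\sum_jk_{ij}|\Pi w_{ij}|,\qquad\alpha=\Pi^\T q .
\]
Then $\alpha\ge0$, $G^\T\alpha=0$ and $\alpha\cdot x=q\cdot\Pi x$. Hence
\begin{equation}\label{eq:alpha}
x\text{ is regular}\iff\alpha\cdot x=0.
\end{equation}

\begin{example}
Take $S_1\to S_2$, $S_1\to S_3$, $S_3\to2S_3$ and $S_3\to\varnothing$, all with rate constant $1$. Then $\Pi e_1=(e_2+e_3)/2$, and $\Pi$ fixes the other unit vectors. We find $q=2e_1+2e_3$ and $\alpha=e_1+2e_3$. The regular states are those with $x_1=x_3=0$.
\end{example}

\begin{theorem}\label{thm:reg}
Let the network be convergent, $x\in E$ and $0<\beta<\gamma$.
\begin{itemize}
\item[(i)] The set $\B$ is closed and $\E_xe^{\beta\tau_\B}<\infty$.
\item[(ii)] If $x$ is regular, each nonempty $\B_\zeta$ is closed and carries exactly one stationary distribution $\bar\pi_\zeta$. With $\pi_x=\sum_\zeta\Pp_x(X_{\tau_\B}\in\B_\zeta)\,\bar\pi_\zeta$, we have
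\[
\|P_t(x,\cdot)-\pi_x\|_\TV\le W_1(P_t(x,\cdot),\pi_x)\le C(\beta)|x|e^{-\beta t},\qquad t\ge0.
\]
\end{itemize}
\end{theorem}

\begin{proof}
See Section~\ref{sec:reg}.
\end{proof}

\begin{theorem}\label{thm:irr}
Let the network be convergent and let $x\in E$ be irregular. Then $P_t(x,\cdot)$ converges in total variation to a stationary distribution $\pi_x$ that is carried by $\B$ and has finite mean. There is $c>0$ such that
\[
W_1(P_t(x,\cdot),\pi_x)\ge c,\qquad\|P_t(x,\cdot)-\pi_x\|_\TV\ge\frac{c}{1+t},\qquad t\ge0.
\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:irr}.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let the network be convergent with $\gamma<\infty$. There are $x\in E$ and $c>0$ such that
\[
W_1(P_t(x,\cdot),\pi_x)\ge\|P_t(x,\cdot)-\pi_x\|_\TV\ge ce^{-\gamma t},\qquad t\ge0.
\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:sharp}.
\end{proof}

\subsection{Long-time behavior in the divergent regimes}
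\begin{theorem}\label{thm:div}
Let the network be divergent.
\begin{itemize}
\item[(i)] Every stationary distribution on $E$ is carried by $\partial E$. Hence every interior state is null recurrent or transient.
\item[(ii)] If $\lambda_{\max}>0$, every interior state is transient. From any state of $E$, almost surely either $|X_t|\to\infty$ or the chain is absorbed in a closed class contained in $\partial E$.
\end{itemize}
\end{theorem}

\begin{proof}
See Section~\ref{sec:div}.
\end{proof}

\subsection{Summary of main results}
Table~\ref{tab} matches these statements with those of \cite{WKJ}. The remaining results of that paper are corollaries and applications of the classification.

\begin{table}[htb]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Regime & Behavior & Theorem here & Result in \cite{WKJ}\\
\midrule
All & no explosion & \ref{thm:nonexp} & Thm.~1\\
Stable & optimal rate $-\lambda_{\max}$ & \ref{thm:stable} & Thms.~2, 3, Cor.~1\\
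Critical, regular & optimal uniform rate $\gamma$ & \ref{thm:reg}, \ref{thm:sharp} & Thms.~5, 6, 7\\
Critical, irregular & slow convergence, in TV only & \ref{thm:reg}(i), \ref{thm:irr} & Thms.~5, 8\\
Divergent & no interior positive recurrence & \ref{thm:div} & Thms.~9, 10\\
\bottomrule
\end{tabular}
\caption{The classification. The two critical rows assume (C1) and (C2).}\label{tab}
\end{table}

\section{Proof of Theorem~\ref{thm:reg}}\label{sec:reg}
Fix $0<\beta<\beta'<\gamma$. The set $J=\{i:\alpha_i=0\}$ is hereditary, and by \eqref{eq:alpha} the regular states are those supported in $J$. Put
\[
z=\Pi\one_J,\qquad I=\supp z,\qquad Z=\{i\in I:\Pi e_i\ne0\},\qquad D=I\setminus Z.
\]
The set $I$ is hereditary, is contained in $J$, and contains $I_+(x)$ for every regular $x$. Since $q\cdot z=\alpha\cdot\one_J=0$, we have $\Pi\nu_{ij}=\Pi e_i$ for all $i\in I$ and all $j$.

We first describe the reactions within $I$.

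\begin{lemma}\label{lem:one}
The set $D$ is hereditary. If $i\in Z$, then exactly one product molecule of $R_{ij}$ belongs to a species $l\in Z$, and $\Pi e_l=\Pi e_i$. All its other products are in $D$.
\end{lemma}

\begin{proof}
Let $a_l=|\Pi e_l|$. For $i\in I$, the relations $\Pi\nu_{ij}=\Pi e_i$ and $\Pi\ge0$ give $\sum_l\nu_{ij}^la_l=a_i$. This proves the first claim. Squaring gives $\sum_l\nu_{ij}^la_l^2\le a_i^2$, with equality only if at most one product molecule has $a_l>0$. Now take the scalar product of $Gz=0$ with the vector $(a_l^2)_l$:
\[
\sum_{i\in I}z_i\sum_jk_{ij}\Big(\sum_l\nu_{ij}^la_l^2-a_i^2\Big)=0.
\]
No term is positive, so equality holds for every $i\in I$ and every $j$. If $i\in Z$, then $a_i>0$, so there is exactly one such product, and $\Pi e_i=\Pi\nu_{ij}=\Pi e_l$.
\end{proof}

As a result, the backward equation is almost linear on $I$.

\begin{lemma}\label{lem:I}
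For $i\in I$ there is a law $\pi^i$ with $W_1(\mu_t^i,\pi^i)\le Ce^{-\beta t}$. It depends on $i$ only through $\Pi e_i$, and it is the point mass at $0$ for $i\in D$.
\end{lemma}

\begin{proof}
Let $f$ be $1$-Lipschitz with $f(0)=0$. Set $u_i(t)=P_tf(e_i)$ for $i\in I$; coordinates outside $I$ play no role in this proof. No constant below depends on $f$.

Let $i\in I$. By Lemma~\ref{lem:one}, $\nu_{ij}=y+y'$, where $y$ is zero or a unit vector and $y'$ is supported in $D$. Then $P_tf(y)=y\cdot u(t)$. By the branching property, both $|P_tf(y+y')-P_tf(y)|$ and $|y'\cdot u(t)|$ are at most $\E_{y'}|X_t|=|e^{tG}y'|$. As $\Pi y'=0$, this is at most $Ce^{-\beta t}$. Hence $|P_tf(\nu_{ij})-\nu_{ij}\cdot u(t)|\le Ce^{-\beta t}$, and the backward equation becomes
\[
\dot u_i(t)=\sum_jk_{ij}\,[P_tf(\nu_{ij})-u_i(t)]=u(t)\cdot Ge_i+r_i(t),\qquad|r_i(t)|\le Ce^{-\beta t}.
\]
Since $I$ is hereditary, this is a closed system, and variation of constants gives
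\[
u_i(t)=u(0)\cdot e^{tG}e_i+\int_0^tr(s)\cdot e^{(t-s)G}e_i\,ds.
\]
Replace each matrix exponential by $\Pi$, using \eqref{eq:Pi} with exponent $\beta'$. Since $|u_l(0)|\le1$ and $\int_0^te^{-\beta s-\beta'(t-s)}ds\le e^{-\beta t}/(\beta'-\beta)$, we obtain
\[
|u_i(t)-h_f\cdot\Pi e_i|\le Ce^{-\beta t},\qquad h_f=u(0)+\int_0^\infty r(s)\,ds.
\]
Taking the supremum over $f$ gives $W_1(\mu_t^i,\mu_{t'}^i)\le Ce^{-\beta t}$ for $t'\ge t$. By completeness there is a limit $\pi^i$ with the stated rate. It satisfies $\pi^i(f)=h_f\cdot\Pi e_i$ for all $f$, which proves the last two claims.
\end{proof}

We next extend the estimate from $I$ to $J$.

\begin{lemma}\label{lem:J}
For $i\in J$ there is a law $\pi^i$ with $W_1(\mu_t^i,\pi^i)\le Ce^{-\beta t}$.
\end{lemma}

\begin{proof}
Let $d_i(t)=\sup_{t'\ge t}W_1(\mu_t^i,\mu_{t'}^i)$ and $d(t)=\max_{i\in J}d_i(t)$. These functions are bounded, because the means $e^{tG}e_i$ are. Write $\mu_{s+t}^i=\sum_nP_s(e_i,n)P_t(n,\cdot)$, and do the same with $t'$ in place of $t$. Convexity, \eqref{eq:conv} and \eqref{eq:branch} give
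\[
d_i(s+t)\le\sum_nP_s(e_i,n)\sum_ln_ld_l(t)=\sum_l(e^{sG}e_i)_l\,d_l(t).
\]
For $i\in J$, the vector $\Pi e_i$ is supported in $I$, and $(e^{sG}-\Pi)e_i$ is supported in $J$. Lemma~\ref{lem:I} and \eqref{eq:Pi} therefore yield
\[
d(s+t)\le Ce^{-\beta t}+Ce^{-\beta's}d(t)\qquad\text{for all }s,t\ge0.
\]
Fix $s>0$ with $Ce^{-(\beta'-\beta)s}\le\frac12$. Then $\phi(t)=e^{\beta t}d(t)$ satisfies $\phi(t+s)\le Ce^{\beta s}+\frac12\phi(t)$. It is bounded on $[0,s]$, and hence on $[0,\infty)$. Completeness finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
(i) The set $\B$ is closed because $I_+(x)$ is hereditary. Consequently,
\begin{equation}\label{eq:hit}
\Pp_x(\tau_\B>t)=\Pp_x(X_t\notin\B)\le\sum_{i\notin I_+(x)}(e^{tG}x)_i\le|(e^{tG}-\Pi)x|\le C|x|e^{-\beta't},
\end{equation}
which gives the exponential moment.

(ii) For every regular $y$, Lemma~\ref{lem:J}, \eqref{eq:conv} and \eqref{eq:branch} give
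\[
W_1(P_t(y,\cdot),\pi_y)\le C|y|e^{-\beta t},\qquad\text{where }\pi_y:=(\pi^0)^{*y_0}*\cdots*(\pi^N)^{*y_N}.
\]
As a total variation limit of $P_t(y,\cdot)$, the law $\pi_y$ is stationary. It remains to identify $\pi_x$ with the mixture in the statement.

States in $\B$ are supported in $I$. So they are regular, and each $\B_\zeta$ is closed. Partition $Z$ into classes $Z_k$ according to the value of $\Pi e_i$. By Lemma~\ref{lem:I}, for $y\in\B$ the law $\pi_y$ depends only on the counts $\one_{Z_k}\cdot y$. By Lemma~\ref{lem:one} these counts are conserved, so
\[
\one_{Z_k}\cdot y=\lim_{t\to\infty}\one_{Z_k}\cdot e^{tG}y=\one_{Z_k}\cdot\Pi y.
\]
Thus all $y\in\B_\zeta$ have the same limit $\bar\pi_\zeta$, which is carried by $\B_\zeta$. Any stationary $\eta$ on $\B_\zeta$ satisfies $\eta=\eta P_t\to\bar\pi_\zeta$, which proves uniqueness. Finally, the strong Markov property at $\tau_\B$ and bounded convergence give $\pi_x=\E_x\pi_{X_{\tau_\B}}$, the required mixture.
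\end{proof}

\section{Proof of Theorem~\ref{thm:irr}}\label{sec:irr}
We begin with two estimates that hold for any network without zero-order reactions, whatever the spectrum of its matrix $G$. For $v\ge0$, let $\sigma_i=\sum_jk_{ij}(v\cdot w_{ij})^2$. Then
\begin{equation}\label{eq:sigma}
\sigma_i\le C\big(v_i+|(G^\T v)_i|\big)\qquad\text{for all }i,
\end{equation}
with $C$ depending on $v$. Indeed, there are finitely many $i$, so it suffices to consider those for which the right side vanishes. For these, $\sum_jk_{ij}\,v\cdot\nu_{ij}=0$, so every $v\cdot w_{ij}$ is zero.

\begin{lemma}\label{lem:second}
Let $v\ge0$ satisfy $G^\T v=\lambda v$ with $\lambda\in\R$, and let $v\cdot x>0$. Put $L(t)=1+\int_0^te^{-\lambda s}ds$. Then $M_t=e^{-\lambda t}\,v\cdot X_t$ is a martingale, and, with constants depending on $x$,
\[
\E_xM_t^2\le CL(t),\qquad\Pp_x(v\cdot X_t>0)\ge c/L(t).
\]
\end{lemma}

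\begin{proof}
The martingale property follows from $\E_yX_t=e^{tG}y$. The generator sends $(v\cdot n)^2$ to $2\lambda(v\cdot n)^2+\sigma\cdot n$, and $\sigma\le Cv$ by \eqref{eq:sigma}. Therefore
\[
\frac{d}{dt}\E_xM_t^2=e^{-2\lambda t}\,\sigma\cdot\E_xX_t\le Ce^{-\lambda t}\,v\cdot x.
\]
This gives the first bound. The second follows from $(v\cdot x)^2=(\E_xM_t)^2\le\E_xM_t^2\;\Pp_x(M_t>0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
By \eqref{eq:alpha}, $\alpha\cdot x>0$. Let $T$ be the hitting time of the closed set $\{n:\alpha\cdot n=0\}$ of regular states. We claim that $T<\infty$ almost surely.

Call $R_{ij}$ \emph{non-conservative} if $\Pi w_{ij}\ne0$, and let $\Lambda_t$ be the event that such a reaction fires after time $t$. The coordinates of $\Pi X_t$ are non-negative martingales, so they converge. The nonzero jumps of $\Pi X_t$ take finitely many values, so only finitely many of them occur. Thus $\Pp_x(\Lambda_t)\to0$.

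On the other hand, if $\alpha_l>0$, then $\E_{e_l}[q\cdot X_s]\to q\cdot\Pi e_l=\alpha_l>0$. So the family of an $S_l$ molecule can reach a species with $q_i>0$, and it fires a non-conservative reaction with positive probability. Let $\kappa>0$ be the least of these probabilities over such $l$. On $\{T>t\}$, a molecule with $\alpha_l>0$ is present at time $t$. Hence $\Pp_x(\Lambda_t)\ge\kappa\,\Pp_x(T>t)$, and the claim follows.

By Theorem~\ref{thm:reg}, the strong Markov property at $T$ and bounded convergence, $P_t(x,\cdot)$ converges in total variation to $\pi_x:=\E_x\pi_{X_T}$. This law is stationary and is carried by $\{\alpha\cdot n=0\}$. It is carried by $\B$ because of \eqref{eq:hit}, and it has finite mean by Fatou's lemma. Since $\E_x[\alpha\cdot X_t]=\alpha\cdot x$, the test function $\alpha\cdot n/\|\alpha\|_\infty$ and Lemma~\ref{lem:second} with $\lambda=0$ give, respectively,
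\[
W_1(P_t(x,\cdot),\pi_x)\ge\frac{\alpha\cdot x}{\|\alpha\|_\infty},\qquad
\|P_t(x,\cdot)-\pi_x\|_\TV\ge\Pp_x(\alpha\cdot X_t>0)\ge\frac{c}{1+t}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:stable}}\label{sec:sharp}
Both proofs use the following lemma; compare \cite[Theorem 1]{Szucs}.

\begin{lemma}\label{lem:irred}
In a convergent network, $\B(e_0)$ is irreducible.
\end{lemma}

\begin{proof}
The vector $y=\Pi e_0$ has $y_0=1$, so $y=\Pi y=y+\sum_{i\ge1}y_i\Pi e_i$. Let $i\in I_+(e_0)\setminus\{0\}$. The identity forces $\Pi e_i=0$, so $\E_{e_i}|X_t|\to0$ and $e_i$ leads to $0$. A sequence of reactions stays possible when further molecules are present. Hence from a state of $\B(e_0)$ we can remove any molecule other than $S_0$.

Also $(\E_{e_0}X_t)_i\to y_i>0$. So $e_0$ leads to a state containing $S_i$ and, after removals, to $e_0+e_i$. Thus we can also add any molecule of a species in $I_+(e_0)\setminus\{0\}$.
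\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Theorem~\ref{thm:irr} we may assume that every state is regular, so that $J$ contains all species. Draw an edge $i\to l$ whenever $S_l$ is a product of some $R_{ij}$. The strongly connected components put $G$ in block triangular form. So some component $K$ has a block $G_K$ with an eigenvalue $\lambda$ of real part $-\gamma$. Here $0\notin K$, because $\{0\}$ is a component with zero block. Note that a hereditary set either contains $K$ or misses it.

Choose a complex vector $u$ with $G_K^\T u=\lambda u$, and $i\in K$ with $u_i\ne0$. Descendants of an $S_i$ molecule that lie outside $K$ have no descendants in $K$. Under $\Pp_{e_i}$, the coordinates $X_t^K$ therefore evolve as the network obtained by deleting the species outside $K$, whose matrix is $G_K$. The Perron--Frobenius eigenvalue of $G_K$ is at least $-\gamma$ and has a positive left eigenvector. Applying Lemma~\ref{lem:second} to this network gives
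\begin{equation}\label{eq:surv}
\Pp_{e_i}(X_t^K\ne0)\ge ce^{-\gamma t}.
\end{equation}

\emph{Case 1: $i\in I_+(e_0)$.} Take $x=e_0$. By Lemma~\ref{lem:irred}, $\pi=\pi_{e_0}$ charges both $e_0$ and $e_0+e_i$. The branching property gives $P_t(n,e_0)=P_t(e_0,e_0)P_t(n-e_0,0)$ for $n\in E$. By stationarity and \eqref{eq:surv},
\[
\pi(e_0)=\sum_n\pi(n)P_t(n,e_0)\le P_t(e_0,e_0)\big[1-\pi(e_0+e_i)\,ce^{-\gamma t}\big].
\]
Hence $P_t(e_0,e_0)-\pi(e_0)\ge\pi(e_0)\pi(e_0+e_i)\,ce^{-\gamma t}$.

\emph{Case 2: $i\notin I_+(e_0+e_i)$.} Take $x=e_0+e_i$. Then $K$ misses $I_+(x)$, so $\pi_x(n_K\ne0)=0$. On the other hand, $\Pp_x(X_t^K\ne0)\ge ce^{-\gamma t}$ by \eqref{eq:surv}.

\emph{Case 3: $i\in I_+(e_0+e_i)\setminus I_+(e_0)$.} Take $x=e_0+e_i$ again. Now $(\Pi e_i)_i>0$, so $i\in Z$. Since $I$ and $D$ are hereditary, $K\subseteq Z$. The family of $S_0$ stays in $I_+(e_0)$, which misses $K$. By Lemma~\ref{lem:one}, the family of $S_i$ always has exactly one molecule in $Z$. Thus $P_t(x,\cdot)$ and $\pi_x$ are carried by $\{|n_K|\le1\}$, where $f(n)=\sum_{l\in K}u_ln_l$ is bounded by $\|u\|_\infty$. We have $\E_xf(X_t)=u_ie^{\lambda t}\to0$, so $\pi_x(f)=0$ and
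\[
|u_i|e^{-\gamma t}\le2\|u\|_\infty\|P_t(x,\cdot)-\pi_x\|_\TV.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Here $\gamma=-\lambda_{\max}$ and $\Pi n=\Pi e_0$ for all $n\in E$. So every state is regular, and $\B=\B(e_0)$ consists of a single set $\B_\zeta$. Theorem~\ref{thm:reg} gives the exponential moment of $\tau_\B$ and the convergence to a common limit $\pi$. By Lemma~\ref{lem:irred}, the closed set $\B$ is irreducible. It is positive recurrent because it carries $\pi$, and it is the only closed irreducible class because every state leads to it. The lower bound is Theorem~\ref{thm:sharp}.
\end{proof}

\section{Proof of Theorem~\ref{thm:div}}\label{sec:div}
We use Farkas' lemma \cite{Schrijver} in the following form: given a real matrix $G$ and a vector $h$, either $Gy\le h$ for some $y\ge0$, or there is $v\ge0$ with $G^\T v\ge0$ and $v\cdot h<0$.

\begin{proof}[Proof of Theorem~\ref{thm:div}]
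(i) Take $h=-G\one$. The first alternative gives $z=\one+y$ with $Gz\le0$. Then $e^{tG}z$ is non-increasing, so $0\le e^{tG}\one\le z$, contrary to Proposition~\ref{prop:det}. Hence there is $v\ge0$ such that $g=G^\T v$ is non-negative and nonzero.

Let $\psi(n)=\varepsilon^{-1}(1-e^{-\varepsilon v\cdot n})$. For small $\varepsilon>0$, the inequality $1-e^{-s}\ge s-s^2$ on $[-1,1]$ and \eqref{eq:sigma} give
\[
Q\psi(n)\ge e^{-\varepsilon v\cdot n}(g\cdot n-\varepsilon\,\sigma\cdot n)\ge e^{-\varepsilon v\cdot n}\big(\tfrac12\,g\cdot n-C\varepsilon\,v\cdot n\big),
\]
with $C$ independent of $\varepsilon$. Thus $\psi$ is bounded and $Q\psi$ is bounded below. We may therefore integrate $P_1\psi-\psi=\int_0^1P_sQ\psi\,ds$ against a stationary distribution $\pi$ and obtain $\pi(Q\psi)=0$. Hence
\[
\sum_n\pi(n)\,(g\cdot n)\,e^{-\varepsilon v\cdot n}\le2C\sum_n\pi(n)\,(\varepsilon v\cdot n)\,e^{-\varepsilon v\cdot n}.
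\]
Let $\varepsilon\downarrow0$. The right side tends to $0$ by bounded convergence, and the left side increases to $\sum_n\pi(n)\,g\cdot n$. So $\pi$ is carried by $\{g\cdot n=0\}$, which contains no interior state. Since every positive recurrent state is charged by some stationary distribution, (i) follows.

(ii) Let $v\ge0$ be a left eigenvector of $G$ for $\lambda_{\max}>0$, and let $x$ be interior, so that $v\cdot x>0$. The martingale $M_t$ of Lemma~\ref{lem:second} is bounded in $L^2$, so its limit has mean $v\cdot x>0$. Thus $|X_t|\to\infty$ with positive probability, and $x$ is transient.

From any initial state, if $|X_t|\not\to\infty$, then some state is occupied at arbitrarily large times. Almost surely that state is recurrent. Its class is closed and consists of recurrent states, so it lies in $\partial E$.
\end{proof}

\section{Conclusions and discussion}\label{sec:concl}
We have recovered the classification of \cite{WKJ} from the branching property and the matrix $G$. Boundedness of $e^{tG}$ separates the convergent networks from the divergent ones. In a convergent network, the number $\alpha\cdot x$ decides between exponential and slow convergence. The exponential rate is inherited from $e^{tG}$, because the nonlinear part of the backward equation involves only families whose mean size decays at that rate.

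We have not addressed the questions left open in \cite{WKJ}, such as an upper bound for the total variation distance in the irregular case or the absorption probabilities in the divergent regimes. The argument also depends on molecules evolving independently, so it does not extend directly to networks with bimolecular reactions.

\end{document}
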